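\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fp}{\mathfrak p}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\ep}{\varepsilon}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\oL}{\overline L}
\newcommand{\T}{\mathsf T}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\sn}{\operatorname{sn}}

\title{Symplectic Yang-Baxter maps, classical $r$-matrices\\ and multicomponent star-triangle relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

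\begin{document}
\maketitle

\begin{abstract}
Symplectic Yang-Baxter maps are usually constructed from Poisson-Lie groups. A converse is proved here. Every symplectic Yang-Baxter map that reduces to the permutation at equal rapidities, and whose first-order term satisfies a nondegeneracy condition, determines a finite-dimensional Lie algebra, a classical $r$-matrix, and a Lax matrix obeying Sklyanin's bracket. The map is only assumed to be holomorphic near one point, and may have any number of components. The same method classifies the regular classical star-triangle relations for multicomponent spins, under a semisimplicity condition that amounts to the non-vanishing of one determinant. Up to changes of variables and one-spin terms, every solution is a sum of one-component Lagrangians of type $Q$ and of logarithms of norms of simple Jordan algebras. In particular, this class contains no indecomposable elliptic or trigonometric solution with more than one component.
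\end{abstract}

\section{Introduction}

The quantum Yang-Baxter equation has two well-known classical counterparts. One is the set-theoretical equation \cite{Dr}, whose solutions are called Yang-Baxter maps \cite{Ve}. The other is the classical Yang-Baxter equation (CYBE)
\begin{equation}\label{CYBE}
[r_{12}(u,v),r_{13}(u,w)]+[r_{12}(u,v),r_{23}(v,w)]+[r_{13}(u,w),r_{23}(v,w)]=0,
\end{equation}
whose solutions define Poisson-Lie groups and quantum groups. The established route leads from the second equation to the first. Weinstein and Xu \cite{WX}, and Reshetikhin and Veselov \cite{RV}, obtained symplectic Yang-Baxter maps from Poisson-Lie groups, and further examples were given in \cite{KP,BaS18}. Reshetikhin and Veselov expected this scheme to account for many other maps.

Kels \cite{Ke} started instead from the classical star-triangle relation (CSTR), and derived two-component Yang-Baxter maps with no group given in advance. His paper ends with two problems that motivate the present one. The first is to find the quantum group structure, if there is one, behind such maps. The second concerns maps with $2n$ components, which he expected to require equations that do not come from a star-triangle relation.

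The first problem is treated here for a general class of maps. Suppose that a symplectic Yang-Baxter map is the permutation at equal rapidities, and that its first-order term satisfies condition (H) of Section \ref{sec:def}. Theorem \ref{thm:main} constructs from the map a finite-dimensional Lie algebra, a skew-symmetric solution $r$ of \eqref{CYBE}, and a Lax matrix $\Lambda$ with Sklyanin's bracket \cite{Sk}
\begin{equation}\label{Skl}
\{\Lambda(v)\overset{\otimes}{,}\Lambda(w)\}=[r(v,w),\Lambda(v)\otimes\Lambda(w)].
\end{equation}
No rationality, symmetry or Lax representation is assumed. When the Lie algebra is semisimple, the elliptic, trigonometric and rational trichotomy of Belavin and Drinfeld therefore applies to the map.

The second problem is treated in Theorem \ref{thm:str}, which classifies regular semisimple CSTRs with any number of components. The indecomposable solutions are the one-component Lagrangians of type $Q$ in the list of Adler, Bobenko and Suris \cite{ABS}, and
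\[
L_\alpha(\xi,\eta)=\alpha\log\cN(\xi-\eta),
\]
where $\cN$ is the norm of a simple Jordan algebra. So within this class Kels's expectation is correct for elliptic and trigonometric solutions, and the rational exceptions are completely listed.

Several ingredients come from earlier work. Differentiating the Yang-Baxter equation at equal rapidities goes back to Sutherland \cite{Su}. Reading a Lax matrix from the map is due to Suris and Veselov \cite{SV}, who assume that a linear group action is given. For abstract sets, groups were attached to solutions in \cite{ESS,LYZ}. The one-component CSTRs were derived from multi-affine equations in \cite{BoS10}, and from quantum star-triangle relations in \cite{BKS}. Jordan structures are familiar in multicomponent lattices \cite{ASY}. The vector case of the Jordan solution is the classical limit of the fishnet model \cite{Za}, and the matrix case is related to the noncommutative cross-ratio equation \cite{BoS02}. The elliptic and hyperbolic multicomponent models of \cite{BaS12,Ke25} use the star-star relation, and Kashaev \cite{Ka} has recently proposed a different generalisation with matrix-valued weights. To my knowledge, neither the converse of the Poisson-Lie construction nor a multicomponent classification was previously available.

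Section \ref{sec:pot} collects the geometry of functions of two points. Section \ref{sec:map} derives the Lax matrix and the $r$-matrix of a Yang-Baxter map. Section \ref{sec:str} classifies the CSTRs and returns to the maps of \cite{Ke}. Note that in \cite{Ke} the acronym CYBE has a different meaning. Here it always refers to \eqref{CYBE}.

\section{Potentials and graded Lie algebras}\label{sec:pot}

A simple example shows what is to be proved. On $\C^2$ with $\{x_1,x_2\}=1$, the Adler-Yamilov map \cite{AY} can be written as
\[
\tilde x=\Bigl(x_1,\;x_2-\frac{(u-v)y_2}{1+x_1y_2}\Bigr),\qquad
\tilde y=\Bigl(y_1+\frac{(u-v)x_1}{1+x_1y_2},\;y_2\Bigr).
\]
It is the flow of $\log(1+x_1y_2)$ for time $u-v$. The mixed Hessian of this function is invariant under a M\"obius group, and $\tilde x_2$ is a M\"obius function of $y_2$. Moreover
$\{x_2,\tilde x_2\}=(x_2-\tilde x_2)^2/(v-u)$,
which is Yang's $r$-matrix when $\slt$ is realised by quadratic vector fields. It will be seen that such features are forced by the Yang-Baxter equation.

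\subsection{Killing fields}

Let $M^-,M^+$ be balls in $\C^m$, $m\ge1$, with coordinates $\xi,\eta$. A \emph{potential} is a holomorphic function $\phi(\xi,\eta)$ whose mixed Hessian $\Omega=\partial_\xi\partial_\eta\phi$ is invertible. The Hessian pairs $TM^-$ with $TM^+$, and so defines a holomorphic metric on $M^-\times M^+$. As for a K\"ahler metric, the bundles $TM^\pm$ are parallel, the curvature tensor $\cR$ has two indices in each of them, and the Ricci tensor is $-\partial_\xi\partial_\eta\log\det\Omega$.

An \emph{isometry} will mean a local map $(\xi,\eta)\mapsto(g^-(\xi),g^+(\eta))$ that preserves $\Omega$. A \emph{Killing field} is an infinitesimal isometry $k=(k^-(\xi),k^+(\eta))$. Equivalently, $k^-\cdot\partial_\xi\phi+k^+\cdot\partial_\eta\phi$ is a function of $\xi$ plus a function of $\eta$. Hence, for fixed $\xi_0$,
\begin{equation}\label{ext}
\Omega(\xi_0,\eta)k^+(\eta)+\partial_\xi\bigl(k^-\cdot\partial_\xi\phi\bigr)(\xi_0,\eta)\quad\text{is independent of }\eta.
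\end{equation}
This expresses $k^+$ on all of $M^+$ through the $1$-jet of $k^-$ at $\xi_0$ and the value of $k^+$ at one point. There is a mirror formula for $k^-$. It follows that local Killing fields extend uniquely to $M^-\times M^+$, and form a finite-dimensional Lie algebra $\fk$. Every isometry $g$ therefore induces an automorphism $g_*$ of $\fk$.

The bracket of $\fk$ is taken to be minus the commutator of vector fields. Then for a variation of $g$ one has $(\delta g_*)g_*^{-1}=\operatorname{ad}k$, where $k=\delta g\circ g^{-1}$.

For a tensor $s$ in a product of two such algebras, evaluating the first factor on $M^\pm$ gives $s^{\pm\bullet}$. Evaluating both factors gives four \emph{blocks}, for example $s^{-+}(\xi,\eta)\in T_\xi M^-\otimes T_\eta M^+$. Exchange of the two factors is written $s^\T$.

\subsection{Symmetric potentials}

A potential is called \emph{symmetric} if $\nabla\cR=0$. A symmetric potential is called \emph{semisimple} if
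\begin{equation}\label{ss}
\det\bigl(\partial_\xi\partial_\eta\log\det\Omega\bigr)\ne0.
\end{equation}
The next proposition is standard (see \cite{Be} for the relation to Jordan pairs).

\begin{prop}\label{prop:grad}
Let $\phi$ be symmetric, and fix a point $p=(\xi_0,\eta_0)$.
\begin{enumerate}
\item[(i)] There is a grading $\fk=\fk_{-1}\oplus\fk_0\oplus\fk_1$ by the eigenvalues of an element $E\in\fk_0$. Here $\fk_0$ is the stabiliser of $p$, and it acts faithfully on each of $\fk_{\pm1}\cong T_pM^\pm$. In particular $\fk$ has no centre. In suitable coordinates all the fields $k^\pm$ are polynomials of degree at most two.
\item[(ii)] The algebra $\fk$ is semisimple if and only if \eqref{ss} holds. In that case $\fk$ acts faithfully on each of $M^\pm$, and each of $M^\pm$ is locally a product of irreducible compact Hermitian symmetric spaces, one for each simple ideal. There is a nondegenerate invariant form on $\fk$ whose Casimir tensor $t$ satisfies $t^{-+}=\Omega^{-1}$.
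\end{enumerate}
\end{prop}

\begin{proof}
By Cartan's theory of locally symmetric spaces \cite[Ch.~XI]{KN}, $\fk$ is the direct sum of the transvections at $p$, which span the tangent space, and of the skew endomorphisms that preserve $T_pM^\pm$ and annihilate $\cR$. The endomorphism equal to $\pm1$ on $T_pM^\pm$ is of this kind, and gives $E$. The required coordinates on $M^+$ are $z\mapsto\exp(z)\eta_0$ with $z\in\fk_1$, and similarly on $M^-$.

On $\mathfrak m=\fk_{-1}\oplus\fk_1$ the Killing form of $\fk$ is a nonzero multiple of the Ricci tensor. So semisimplicity of $\fk$ implies \eqref{ss}. Conversely, the radical is graded and is orthogonal to $[\fk,\fk]\supset\mathfrak m$. If \eqref{ss} holds it therefore lies in $\fk_0$. Being an ideal, it then acts trivially on $\mathfrak m$, and so vanishes.

For the same reason no simple ideal lies in $\fk_0$, so each one meets both $\fk_1$ and $\fk_{-1}$. This gives faithfulness. The stabiliser of $\eta_0$ is the parabolic subalgebra $\fk_0\oplus\fk_{-1}$, whose nilradical is abelian, which identifies $M^+$. The case of $M^-$ is the same. Finally, the simple ideals cut $\fk_1$ into irreducible, pairwise non-isomorphic $\fk_0$-modules. Hence the pairing $\Omega$ between $\fk_{-1}$ and $\fk_1$ extends to an invariant form. The invariant tensors $t^{-+}$ and $\Omega^{-1}$ agree at $p$, and so everywhere.
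\end{proof}

Note that in the semisimple case an element of $\fk\otimes\fk$ is determined by any one of its blocks.

Symmetry will be obtained from a scaling argument. Write $\nabla\cR=\nabla^-\cR+\nabla^+\cR$, where $\nabla^\pm\cR$ has three indices in $TM^\pm$ and two in $TM^\mp$.

\begin{prop}[Scaling]\label{prop:scale}
Let $\Omega$ and $\Omega'$ come from potentials on $M^-\times M^+$ and $M'^-\times M'^+$. Let $\tau_\ep\colon M^-\to M'^-$ and $\sigma_\ep\colon M'^+\to M^+$ be holomorphic in $\ep$ and constant at $\ep=0$. Suppose that $\ep^{-1}d\tau_\ep$ and $\ep^{-1}d\sigma_\ep$ are invertible, including at $\ep=0$, and that
\begin{equation}\label{adj}
(\tau_\ep\times\Id)^*\Omega'=(\Id\times\sigma_\ep)^*\Omega.
\end{equation}
Then $\nabla^-\cR=0$ on $M^-\times\{\sigma_0\}$, and $\nabla^+\cR'=0$ on $\{\tau_0\}\times M'^+$.
\end{prop}

\begin{proof}
For $\ep\neq0$ the map $(\tau_\ep\xi,\eta)\mapsto(\xi,\sigma_\ep\eta)$ carries $\Omega'$ to $\Omega$. So for $X_i\in T_\xi M^-$ and $Y_i\in T_\eta M'^+$,
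\[
\nabla^-\cR_{(\xi,\sigma_\ep\eta)}(X_1,X_2,X_3;d\sigma_\ep Y_1,d\sigma_\ep Y_2)
=\nabla^-\cR'_{(\tau_\ep\xi,\eta)}(d\tau_\ep X_1,d\tau_\ep X_2,d\tau_\ep X_3;Y_1,Y_2).
\]
The right side is $O(\ep^3)$. Dividing by $\ep^2$ and letting $\ep\to0$ gives the first assertion. The second is its mirror image.
\end{proof}

\section{From Yang-Baxter maps to classical $r$-matrices}\label{sec:map}

\subsection{Regular symplectic Yang-Baxter maps}\label{sec:def}

Let $X$ be a neighbourhood of a point $o$ in a holomorphic symplectic manifold, and let $U$ be a disc of rapidities. A \emph{regular symplectic Yang-Baxter map} is a holomorphic family of symplectic maps $S(u,v)\colon(x,y)\mapsto(\tilde x,\tilde y)$, defined near $(o,o)\in X\times X$, such that $S(u,u)=\Id$ and
\begin{equation}\label{braid}
S_{12}(v,w)S_{23}(u,w)S_{12}(u,v)=S_{23}(u,v)S_{12}(u,w)S_{23}(v,w).
\end{equation}
This is the usual functional Yang-Baxter equation for $R=P\circ S$, where $P$ is the permutation. All statements are local. The neighbourhoods are shrunk when necessary, and identities proved on open sets are extended by analyticity.

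Setting $w=u$ in \eqref{braid} gives $S_{12}(v,u)S_{12}(u,v)=S_{23}(u,v)S_{23}(v,u)$. The right side fixes the first variable and the left side fixes the third. Since $u,v$ are arbitrary, the map is reversible:
\begin{equation}\label{rev}
S(v,u)S(u,v)=\Id.
\end{equation}
The first-order term of $S$ is a Hamiltonian vector field,
\begin{equation}\label{ham}
f\circ S(u,v)=f+(u-v)\{f,h_v\}+O\bigl((u-v)^2\bigr).
\end{equation}
The following nondegeneracy condition is imposed on $h_v$.

\begin{quote}
(H) There are submersions $\rho_v\colon X\to M^-$, $\lambda_v\colon X\to M^+$ and potentials $\phi_v$, all holomorphic in $v$, such that the $m\times m$ matrix $\{\lambda_v,\rho_v\}$ is invertible and
\[
h_v(x,y)=\phi_v\bigl(\rho_v(x),\lambda_v(y)\bigr)+f_v(x)+g_v(y)
\]
for some functions $f_v,g_v$.
\end{quote}

Condition (H) holds whenever $\det\partial_x\partial_yh_v\ne0$, with $\rho_v=\lambda_v=\Id$. It also holds for the Adler-Yamilov map, with $\rho=x_1$ and $\lambda=x_2$. The maps of \cite{Ke} are discussed in Section \ref{sec:kels}.

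A \emph{site} is a pair $a=(x,u)$, and $\lambda(a)=\lambda_u(x)$, $\rho(a)=\rho_u(x)$. For $b=(y,v)$ the map is written
\[
S(a,b)=(b',a'),\qquad b'=(\tilde x,v),\quad a'=(\tilde y,u).
\]
The Hessian and the Killing algebra of $\phi_v$ are denoted by $\Omega_v$ and $\fk_v$.

\subsection{Yang-Baxter map to Lax matrix}

\begin{prop}\label{prop:lax}
Assume (H). For each site $a=(x,u)$ and each $v\neq u$ there are injective holomorphic maps $\sigma_a\colon M^+\to M^+$ and $\tau_a\colon M^-\to M^-$, depending on $v$, with the following properties.
\begin{enumerate}
\item[(i)] Let $b$ have rapidity $v$. If $S(a,b)=(b',a')$ then $\lambda(b')=\sigma_a\lambda(b)$. If $S(b,a)=(a'',b'')$ then $\rho(b'')=\tau_a\rho(b)$.
\item[(ii)] The potential $\phi_v$ is symmetric, and $\Lambda_a(v)\colon(\tau_a\xi,\eta)\mapsto(\xi,\sigma_a\eta)$ is an isometry of it.
\item[(iii)] If $S(a,b)=(b',a')$ and $w$ differs from both rapidities, then
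\begin{equation}\label{refac}
\Lambda_a(w)\Lambda_b(w)=\Lambda_{b'}(w)\Lambda_{a'}(w).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
Exchange $u$ and $v$ in \eqref{braid}. By \eqref{rev}, the result can be written as
\begin{multline*}
\bigl[S_{12}(u,w)S_{12}(v,u)\bigr]\bigl[S_{12}(v,u)^{-1}S_{23}(v,w)S_{12}(v,u)\bigr]\\
=\bigl[S_{23}(u,v)^{-1}S_{12}(v,w)S_{23}(u,v)\bigr]\bigl[S_{23}(v,u)S_{23}(u,w)\bigr].
\end{multline*}
Each bracket is the identity at $w=v$. Differentiate there and compare Hamiltonians at a point $(y,x,z)$. Let $y''$ be the second component of $S(v,u)(y,x)$, and $z'$ the first component of $S(u,v)(x,z)$. Then
\[
h_v(y'',z)-h_v(y,z')=F(y,x)+G(x,z)
\]
for some functions $F$ and $G$. Taking the mixed derivative in $y$ and $z$ gives
\begin{equation}\label{key}
\Omega_v\bigl(d\rho_v(y''),d\lambda_v(z)\bigr)=\Omega_v\bigl(d\rho_v(y),d\lambda_v(z')\bigr).
\end{equation}
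A variation of $z$ with $d\lambda_v(z)=0$ annihilates the left side. Since $\rho_v$ is a submersion and $\Omega_v$ is invertible, it also has $d\lambda_v(z')=0$. So for fixed $a$, $\lambda_v(z')$ is a function $\sigma_a$ of $\lambda_v(z)$. Likewise $\rho_v(y'')$ is a function $\tau_a$ of $\rho_v(y)$. This proves (i).

With $\ep=u-v$, the expansion \eqref{ham} gives
\begin{equation}\label{exp}
\begin{aligned}
\sigma_a\eta&=\lambda_v(x)+O(\ep),& d\sigma_a&=\ep\,\{\lambda_v,\rho_v\}(x)\,\Omega_v(\rho_v(x),\eta)+O(\ep^2),\\
\tau_a\xi&=\rho_v(x)+O(\ep),& d\tau_a&=-\ep\,\{\rho_v,\lambda_v\}(x)\,\Omega_v(\xi,\lambda_v(x))^\T+O(\ep^2).
\end{aligned}
\end{equation}
After shrinking $M^\pm$, then $X$, then $U$, these are injective maps of $M^\pm$ into themselves. Equation \eqref{key} is \eqref{adj} with $\Omega=\Omega'=\Omega_v$, so $\Lambda_a(v)$ is an isometry. Proposition \ref{prop:scale}, for all $x$, shows that both parts of $\nabla\cR$ vanish on open sets. This proves (ii).

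The first component of \eqref{braid} on $(a,b,c)$ gives $\sigma_a\sigma_b=\sigma_{b'}\sigma_{a'}$. The third component on $(c,a,b)$ gives $\tau_b\tau_a=\tau_{a'}\tau_{b'}$. Hence both sides of \eqref{refac} are the isometry $(\tau_b\tau_a\xi,\eta)\mapsto(\xi,\sigma_a\sigma_b\eta)$.
\end{proof}

From now on $\Lambda_a(v)$ also denotes the induced automorphism of $\fk_v$, and $\fk_v$ is identified with $\operatorname{ad}\fk_v$. Thus $\Lambda_a(v)$ is a finite matrix, and \eqref{refac} is a Lax representation.

For a variation $\delta$ of $x$, the Killing fields $k=(\delta\Lambda_a)\Lambda_a^{-1}$ and $l=\Lambda_a^{-1}\delta\Lambda_a$ have components
\begin{equation}\label{var}
k^+(\sigma_a\eta)=d\sigma_a\,l^+(\eta)=(\delta\sigma_a)(\eta),\qquad
d\tau_a\,k^-(\xi)=l^-(\tau_a\xi)=-(\delta\tau_a)(\xi).
\end{equation}

\subsection{Lax matrix to $r$-matrix}

The main result of this section is the following.

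\begin{theorem}\label{thm:main}
Let $S$ be a regular symplectic Yang-Baxter map satisfying (H), with the Lie algebras $\fk_v$ and the Lax matrix $\Lambda$ of Proposition \ref{prop:lax}. For $u\ne v$ there is a unique tensor $r(u,v)\in\fk_u\otimes\fk_v$ such that, for $a=(x,u)$,
\begin{equation}\label{rdef}
\begin{aligned}
\{\lambda(a),\Lambda_a(v)\}&=r(u,v)^{+\bullet}(\lambda(a))\,\Lambda_a(v),\\
\{\rho(a),\Lambda_a(v)\}&=\Lambda_a(v)\,r(u,v)^{-\bullet}(\rho(a)).
\end{aligned}
\end{equation}
It has the following properties.
\begin{enumerate}
\item[(i)] It is skew-symmetric: $r(u,v)=-r(v,u)^\T$.
\item[(ii)] The tensor field $(v-u)\,r(u,v)$ is holomorphic up to $u=v$, where its value $t_v\in\fk_v\otimes\fk_v$ satisfies $t_v^{-+}=\Omega_v^{-1}$.
\item[(iii)] The Lax matrix $\Lambda_a$ obeys Sklyanin's bracket \eqref{Skl}.
\item[(iv)] The tensor $r$ solves the CYBE \eqref{CYBE}.
\end{enumerate}
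\end{theorem}

\begin{proof}
For a site $b$, put
\[
A_b(w)=\{\lambda(b),\Lambda_b(w)\}\Lambda_b(w)^{-1},\qquad
A'_b(w)=\Lambda_b(w)^{-1}\{\rho(b),\Lambda_b(w)\}.
\]
These lie in $TM^+\otimes\fk_w$ and $TM^-\otimes\fk_w$ respectively. For a site $a$, put
\[
\Pi_a=\{\Lambda_a(v)\overset{\otimes}{,}\Lambda_a(w)\}\bigl(\Lambda_a(v)\otimes\Lambda_a(w)\bigr)^{-1}\in\fk_v\otimes\fk_w,\qquad
\Ad_a=\Ad\Lambda_a(v)\otimes\Ad\Lambda_a(w).
\]

\emph{Step 1: two transformation laws.} Let $a=(x,u)$, $b=(y,v)$ and $S(a,b)=(b',a')$. Since $S$ is symplectic, $\lambda(b')$ Poisson commutes with $\Lambda_{a'}(w)$. Suppressing $w$ and using \eqref{refac},
\[
A_{b'}=\{\lambda(b'),\Lambda_{b'}\Lambda_{a'}\}(\Lambda_{b'}\Lambda_{a'})^{-1}
=\{\sigma_a\lambda(b),\Lambda_a\Lambda_b\}(\Lambda_a\Lambda_b)^{-1}.
\]
The last bracket is the sum of a bracket in $x$ and a bracket in $y$. By \eqref{var} this gives
\begin{equation}\label{lawA}
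A_{b'}(w)=\Pi_a^{+\bullet}(\lambda(b'))+\bigl(d\sigma_a\otimes\Ad\Lambda_a(w)\bigr)A_b(w).
\end{equation}
For $S(b,a)=(a'',b'')$, the same calculation with $\rho(b'')=\tau_a\rho(b)$ gives
\begin{equation}\label{lawB}
A'_{b''}(w)=-(\Ad_a^{-1}\Pi_a)^{-\bullet}(\rho(b''))+\bigl(d\tau_a\otimes\Ad\Lambda_a(w)^{-1}\bigr)A'_b(w).
\end{equation}

\emph{Step 2: $A_b$ depends on $y$ only through $\lambda(b)$.} Fix $v\ne w$, and let $\ep=u-v$ tend to zero. Vary $y$ along a fibre of $\lambda_v$. The first term on the right of \eqref{lawA} does not change, and neither does $d\sigma_a$. By \eqref{ham} and (H), the term of order $\ep$ in $\tilde x$ depends on $y$ only through $\lambda_v(y)$. Hence $\delta\tilde x=O(\ep^2)$ and $\delta A_{b'}=O(\ep^2)$.

On the other hand $(d\sigma_a)^{-1}=O(\ep^{-1})$, and $\Lambda_a(w)^{\pm1}$ stay bounded. So \eqref{lawA} gives $\delta A_b=O(\ep)$. As $A_b$ does not depend on $\ep$, it follows that $\delta A_b=0$. In the same way, \eqref{lawB} shows that $A'_b$ depends on $y$ only through $\rho(b)$.

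Consequently \eqref{rdef} defines a tensor field $r(u,v)$, which is a Killing field of $\phi_v$ in its second argument.

\emph{Step 3: skew-symmetry.} For $S(a,b)=(b',a')$, equations \eqref{var} and \eqref{rdef} give
\begin{equation}\label{blocks}
\begin{aligned}
\{\lambda(a),\lambda(b')\}&=r(u,v)^{++}(\lambda(a),\lambda(b')),\\
\{\rho(b),\rho(a')\}&=-r(v,u)^{--}(\rho(b),\rho(a')).
\end{aligned}
\end{equation}
By \eqref{rev}, these formulas also hold with the pairs $(a,b)$ and $(b',a')$ interchanged. The arguments fill open sets, so antisymmetry of the Poisson bracket proves (i) for the blocks $++$ and $--$. For the other two blocks, use
\[
0=\{\rho(a'),\lambda(b')\}=\{\tau_b\rho(a),\sigma_a\lambda(b)\}
=(d\tau_b\otimes d\sigma_a)\bigl(r(u,v)+r(v,u)^\T\bigr)^{-+}(\rho(a),\lambda(b)).
\]
This proves (i). It follows that $r(u,v)$ is also a Killing field of $\phi_u$ in its first argument. Therefore it belongs to $\fk_u\otimes\fk_v$.

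\emph{Step 4: the pole.} Consider the Killing fields $\ep A_a(v)$. By \eqref{exp} and \eqref{var}, their minus components are holomorphic up to $\ep=0$, and so are the values of their plus components at $\sigma_a\eta_0$. By \eqref{ext} the plus components are then holomorphic everywhere. The mirror argument applies to $\ep A'_a(v)$, and \eqref{ext} extends the conclusion in the first argument of $r$. Finally,
\[
(1\otimes d\sigma_a)\,r(u,v)^{-+}(\rho(a),\eta)=\{\rho(a),\sigma_a\eta\}=\{\rho_v,\lambda_v\}(x)+O(\ep).
\]
Comparison with \eqref{exp} gives $\ep\,r^{-+}\to-\Omega_v^{-1}$. This proves (ii).

\emph{Step 5: Sklyanin's bracket.} Let $D=\Pi_a-r(v,w)+\Ad_ar(v,w)$. Equation \eqref{lawA} says that $D^{+\bullet}=0$ on an open set. Equation \eqref{lawB} says that $(\Ad_a^{-1}D)^{-\bullet}=0$ on an open set, which is equivalent to $D^{-\bullet}=0$. Hence $D=0$, and this is (iii).

\emph{Step 6: the CYBE.} Write $\lambda^i$ for the components of $\lambda(a)$, and put $\Lambda_2=\Lambda_a(v)\otimes1$, $\Lambda_3=1\otimes\Lambda_a(w)$. Let $r_{12}^i(\lambda)$ and $r_{13}^i(\lambda)$ be the components of $r(u,v)^{+\bullet}$ and $r(u,w)^{+\bullet}$, and let $r_{23}=r(v,w)$. Substitute \eqref{rdef} and \eqref{Skl} into the Jacobi identity
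\[
\{\lambda^i,\{\Lambda_2,\Lambda_3\}\}=\{\{\lambda^i,\Lambda_2\},\Lambda_3\}+\{\Lambda_2,\{\lambda^i,\Lambda_3\}\}.
\]
The terms ending in $\Lambda_2\Lambda_3r_{23}$ cancel. After removing the factor $\Lambda_2\Lambda_3$, what remains is
\[
[r_{23},r_{12}^i+r_{13}^i]=\sum_j\bigl(r_{13}^j\,\partial_jr_{12}^i-r_{12}^j\,\partial_jr_{13}^i\bigr).
\]
With the sign convention for $\fk_u$, the right side is the $i$-th component of $[r_{12},r_{13}]$. So \eqref{CYBE} holds when its first factor is evaluated on $M^+$. With $\rho$ in place of $\lambda$, the terms beginning with $r_{23}\Lambda_2\Lambda_3$ cancel instead, and the same identity results on $M^-$. This proves (iv).
\end{proof}

\subsection{Consequences}

If $\det\partial_x\partial_yh_v\neq0$, the $r$-matrix recovers the map up to constants of integration. Indeed $\lambda=\rho=\Id$, so the first equation of \eqref{rdef} is a linear differential system that determines $\Lambda_{(x,u)}(v)$ from its value at $x=o$. The map itself is then
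\[
\tilde x=\Lambda_{(x,u)}(v)\cdot y,\qquad \tilde y=\Lambda_{(y,v)}(u)^{-1}\cdot x,
\]
where the first action is on $M^+$ and the second on $M^-$.

\begin{cor}
Under (H), the spectral invariants of $\Lambda_{a_1}(w)\cdots\Lambda_{a_N}(w)$, for all $w$, Poisson commute and are preserved by the transfer maps of \cite{Ve}.
\end{cor}

\begin{proof}
A product of matrices at different sites again satisfies \eqref{Skl}, so traces of its powers commute. Invariance follows from \eqref{refac} and the cyclicity of the trace.
\end{proof}

The theorem of Belavin and Drinfeld \cite{BD82,BD83} (see also \cite{Ab}) states the following. Take a solution of \eqref{CYBE} for a simple complex Lie algebra, with a simple pole at $u=v$ whose residue is a nonvanishing multiple of the Casimir tensor. Then a change of rapidity and a rapidity-dependent automorphism make it an elliptic, trigonometric or rational function. The elliptic case occurs only for $\mathfrak{sl}_N$.

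\begin{cor}
Assume (H), and that $\phi_{v_0}$ satisfies \eqref{ss}. Then for $v$ near $v_0$ the algebras $\fk_v$ can be holomorphically identified with one semisimple algebra $\bigoplus_i\fg_i$. The component of $r$ in each $\fg_i\otimes\fg_i$ is equivalent to an elliptic, trigonometric or rational $r$-matrix. In the elliptic case the corresponding factor of $M^\pm$ is a Grassmannian.
\end{cor}

\begin{proof}
Condition \eqref{ss} is open in $v$. In the semisimple case $\fk_0=[\fk_1,\fk_{-1}]$ is both the span of the curvature operators at $p$ and the stabiliser of $\cR$ at $p$. Its dimension is thus both lower and upper semicontinuous in $v$, hence constant. So the $\fk_v$ form a holomorphic family of semisimple Lie algebras, and such a family is locally trivial. Projection onto $\fg_i$ is a homomorphism, and so preserves \eqref{CYBE}. The residue is the Casimir tensor by Theorem \ref{thm:main}(ii) and Proposition \ref{prop:grad}(ii). The theorem just quoted now applies.
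\end{proof}

In this situation $r$ defines a Lie bialgebra structure on power series with values in $\bigoplus_i\fg_i$, and \eqref{Skl} is its Poisson-Lie bracket. The quantisation of that bialgebra \cite{EK} is the quantum group attached to the map.

\section{Multicomponent star-triangle relations}\label{sec:str}

\subsection{Regular solutions of the CSTR}

Let the spins on the two sublattices be $\xi\in M^-$ and $\eta\in M^+$, with conjugate momenta $p$ and $q$. The sign of the bracket is fixed by $\{p,\xi\}=\{q,\eta\}=1$. Let $L_\alpha(\xi,\eta)$ be holomorphic for small $\alpha$, with $L_0=0$, and define
\[
W_\alpha\colon(\xi,p,\eta,q)\mapsto(\xi,\;p+\partial_\xi L_\alpha,\;\eta,\;q+\partial_\eta L_\alpha).
\]
Let $T^\pm_\alpha$ be holomorphic families of symplectic maps, each defined near a point of $T^*M^\pm$, with $T_0^\pm=\Id$. Denote their Hamiltonians at $\alpha=0$ by $H^\pm$. That of $W_\alpha$ is $\phi=\partial_\alpha L_\alpha|_{\alpha=0}$.

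These data form a \emph{regular solution of the CSTR} if $\phi$ is a potential, the Hessians of $H^\pm$ in the momenta are invertible, and
\begin{equation}\label{STR}
W_\beta T_{\alpha+\beta}W_\alpha=T_\alpha W_{\alpha+\beta}T_\beta\qquad\text{for }T=T^+\text{ and }T=T^-.
\end{equation}

Write $Y_\alpha=\eta\circ T^+_\alpha=\eta-\alpha\,\partial_qH^++O(\alpha^2)$. For small $\alpha\ne0$ the matrix $\partial_qY_\alpha$ is invertible. So $T^+_\alpha$ has a generating function $\oL^+_\alpha(\eta,\eta')$, with $q=-\partial_\eta\oL^+_\alpha$ and $q'=\partial_{\eta'}\oL^+_\alpha$. In terms of it, \eqref{STR} takes the form used in \cite{BKS,Ke}:
\begin{equation}\label{STRL}
\oL^+_\beta(\eta_1,\eta_0)+L_{\alpha+\beta}(\xi,\eta_0)+\oL^+_\alpha(\eta_0,\eta_2)
=L_\alpha(\xi,\eta_1)+\oL^+_{\alpha+\beta}(\eta_1,\eta_2)+L_\beta(\xi,\eta_2).
\end{equation}
Here $\eta_0$ is the critical point of the left side, and equality is up to a constant. The same holds for $T^-$ and $\oL^-$. The conditions at $\alpha=0$ correspond to the usual initial conditions, under which one Boltzmann weight becomes $1$ and the other a delta function.

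\subsection{The list of solutions}

Two kinds of Lagrangian $\ell_\alpha$ will appear.

\begin{enumerate}
\item[(Q)] The spins have one component, and $\partial_\xi\partial_\eta\ell_\alpha=1/\bigl(\mu B(\xi,\eta;\mu\alpha)\bigr)$, where $\mu\ne0$ is a constant and $B$ is given in Table \ref{tab}. These are the Lagrangians of type $Q$ \cite{ABS,BoS10}.
\item[(J)] The spins lie in a simple complex Jordan algebra $J$ of dimension greater than one, and $\ell_\alpha=\alpha\log\cN(\xi-\eta)$, where $\cN$ is the norm of $J$.
\end{enumerate}
The possibilities in (J) are $\C^m$ with a nondegenerate quadratic form ($m\ge3$), symmetric or square matrices with the determinant, skew matrices of even size with the Pfaffian, and the $27$-dimensional algebra with its cubic form \cite{FK}.

\begin{table}[htb]
\centering
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{l|l|l}
Type & $B(\xi,\eta;\alpha)$ & $\lim_{\alpha\to0}B(\xi,\xi;\alpha)/\alpha$\\ \hline
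$Q1_\delta$ & $\bigl((\xi-\eta)^2-\delta\alpha^2\bigr)/\alpha$ & $-\delta$\\
$Q2$ & $\bigl((\xi-\eta)^2-2\alpha^2(\xi+\eta)+\alpha^4\bigr)/\alpha$ & $-4\xi$\\
$Q3_\delta$ & $\bigl(\xi^2+\eta^2-2\xi\eta\cos\alpha-\delta\sin^2\alpha\bigr)/\sin\alpha$ & $\xi^2-\delta$\\
$Q4$ & $\bigl(\xi^2+\eta^2-2\xi\eta\sn'\alpha-(1+\mathsf k^2\xi^2\eta^2)\sn^2\alpha\bigr)/\sn\alpha$ & $-(1-\xi^2)(1-\mathsf k^2\xi^2)$
\end{tabular}
\caption{The biquadratics of type $Q$. Here $\delta\in\{0,1\}$, and $\mathsf k$ is the modulus of $\sn$.}
\label{tab}
\end{table}

\begin{theorem}\label{thm:str}
Consider a regular solution of the CSTR with any number $m$ of components.
\begin{enumerate}
\item[(i)] The potential $\phi$ is symmetric. In suitable coordinates, independent of $\alpha$, the entries of $(\partial_\xi\partial_\eta L_\alpha)^{-1}$ are polynomials of degree at most two in $\xi$ and at most two in $\eta$.
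\item[(ii)] Suppose that $\phi$ satisfies \eqref{ss}. Then there are coordinates $\xi=(\xi_1,\dots,\xi_n)$ and $\eta=(\eta_1,\dots,\eta_n)$, independent of $\alpha$, such that up to functions of a single spin
\[
L_\alpha(\xi,\eta)=\sum_{i=1}^n\kappa_i\,\ell^{(i)}_\alpha(\xi_i,\eta_i),\qquad
\oL^+_\alpha(\eta,\eta')=-\sum_{i=1}^n\kappa_i\,\ell^{(i)}_\alpha(\eta_i,\eta'_i),
\]
and likewise for $\oL^-_\alpha$. Here the $\kappa_i$ are nonzero constants, and each $\ell^{(i)}$ is of type (Q) or (J).
\item[(iii)] Conversely, every such sum satisfies \eqref{STRL}, for a suitable choice of the one-spin terms.
\end{enumerate}
\end{theorem}

The proof uses the following algebraic fact. Let $\fg=\bigoplus_i\fg^{(i)}$ be a semisimple algebra as in Proposition \ref{prop:grad}(ii), with grading $\fg_{-1}\oplus\fg_0\oplus\fg_1$, invariant form $\langle\,,\rangle$ and Casimir tensor $t=\sum_it_i$. Identify $S^2\fg$ with the self-adjoint operators on $\fg$, so that $t$ is the identity. Let $\cS$ be the sum of the spaces $S^2\fg^{(i)}$ for the ideals isomorphic to $\slt$, and of the lines $\C t_i$ for the other ideals.

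\begin{prop}[Rigidity]\label{prop:rigid}
An operator $s\in S^2\fg$ belongs to $\cS$ if and only if
\begin{equation}\label{lin}
[sa,b]+[a,sb]=0
\end{equation}
whenever $a$ and $b$ lie in a common conjugate of $\fg_{-1}$ under the adjoint group.
\end{prop}

\begin{proof}
Each conjugate of $\fg_{-1}$ is abelian and is the sum of its intersections with the simple ideals. For an ideal $\slt$ the intersection is a line. Hence, for $a,b$ in such a conjugate,
\begin{equation}\label{polar}
[sa,s'b]+[s'a,sb]=0\qquad(s,s'\in\cS).
\end{equation}
Taking $s'=t$ proves one implication.

For the other, note that the solutions of \eqref{lin} form a $\fg$-module. If it is larger than $\cS$, it contains an irreducible submodule $V$ with $V\cap\cS=0$. Choose a Cartan subalgebra containing $E$, and positive roots that include those of $\fg_1$. Let $s$ be a highest vector of $V$. Its degree is $0$, $1$ or $2$.

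If the degree is $0$, then $E$ has non-positive eigenvalues and zero trace on $V$, so it acts as zero. The ideal generated by $E$ is $\fg$. Thus $s$ is invariant and is a combination of the $t_i$, which is a contradiction.

If the degree is $1$, use that $s$ commutes with $\operatorname{ad}e$ for $e\in\fg_1$. For $a,b\in\fg_{-1}$,
\[
\langle e,[sa,b]\rangle=\langle[e,sa],b\rangle=\langle s[e,a],b\rangle=\langle[e,a],sb\rangle=\langle e,[a,sb]\rangle.
\]
Together with \eqref{lin}, this gives $[sa,b]=0$. Since $\fg_0$ acts faithfully on $\fg_{-1}$, the operator $s$ vanishes on $\fg_{-1}$. By self-adjointness it also vanishes on $\fg_0$, and by degree on $\fg_1$. This is a contradiction.

If the degree is $2$, then $s\in\fg_1\otimes\fg_1$. Write $e_\gamma\in\fg_1$ and $f_\gamma\in\fg_{-1}$ for root vectors. Being a highest vector of $\fg\otimes\fg$, the tensor $s$ contains a term $e_\theta\otimes e_\gamma$ in which $\theta$ is the highest root of a simple ideal. Then $sf_\gamma$ and $sf_\theta$ are nonzero multiples of $e_\theta$ and $e_\gamma$ respectively. Condition \eqref{lin} for $f_\gamma,f_\theta$ makes the coroots of $\theta$ and $\gamma$ proportional. So $\gamma=\theta$, and $s$ is a multiple of $e_\theta\otimes e_\theta$.

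Since $s\notin\cS$, the ideal is not $\slt$. Its part of degree one is then an irreducible $\fg_0$-module of dimension greater than one, with highest weight $\theta$. It therefore has a root $\gamma'$ such that $\theta-\gamma'$ is a root. But $sf_{\gamma'}=0$, so \eqref{lin} for $f_\theta,f_{\gamma'}$ gives $[e_\theta,f_{\gamma'}]=0$. This is again a contradiction.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem \ref{thm:str}]
\emph{Step 1: symmetry.} Putting $\beta=-\alpha$ in \eqref{STR} gives $W_{-\alpha}W_\alpha=T^\pm_\alpha T^\pm_{-\alpha}$ for both signs. So this map fixes both $(\xi,p)$ and $(\eta,q)$. Hence
\[
W_{-\alpha}=W_\alpha^{-1},\qquad T^\pm_{-\alpha}=(T^\pm_\alpha)^{-1}.
\]
Now differentiate $W_{\alpha+\delta}T^+_\delta W_{-\alpha}=T^+_{-\alpha}W_\delta T^+_{\alpha+\delta}$ at $\delta=0$. As in Proposition \ref{prop:lax}, comparison of Hamiltonians gives
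\[
H^+\bigl(\eta,\,q-\partial_\eta L_\alpha(\xi,\eta)\bigr)-\phi\bigl(\xi,Y_\alpha(\eta,q)\bigr)=F(\xi,\eta)+G(\eta,q).
\]
Fix $\eta$, and take the mixed derivative in $\xi$ and $q$. The result is \eqref{adj}, with $\ep=\alpha$ and
\[
\phi'(q',q)=H^+(\eta,q-q'),\qquad \tau_\alpha\xi=\partial_\eta L_\alpha(\xi,\eta),\qquad\sigma_\alpha q=Y_\alpha(\eta,q).
\]
Proposition \ref{prop:scale} shows that $\nabla^-\cR=0$ for $\phi$. The relation for $T^-$ shows in the same way that $\nabla^+\cR=0$. So $\phi$ is symmetric.

The potential $\phi'$ is invariant under simultaneous translation of $q'$ and $q$ by any $\nu\in T^*_\eta M^+$. The map $(\tau_\alpha\xi,q)\mapsto(\xi,\sigma_\alpha q)$ carries this translation to a Killing field of $\phi$, namely
\begin{equation}\label{transl}
k^-(\xi)=(\partial_\xi\partial_\eta L_\alpha)^{-1}\nu,\qquad k^+(Y_\alpha)=(\partial_qY_\alpha)\nu.
\end{equation}
Thus, in its first argument, $(\partial_\xi\partial_\eta L_\alpha)^{-1}$ is the minus component of a Killing field. By the relation for $T^-$, in its second argument it is a plus component. Part (i) now follows from Proposition \ref{prop:grad}(i).

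\emph{Step 2: the $r$-matrix.} Assume \eqref{ss}, and write $\fg=\fk$. By Step 1 and faithfulness, there is a unique $r(\alpha)\in\fg\otimes\fg$ with
\begin{equation}\label{rL}
r(\alpha)^{-+}=(\partial_\xi\partial_\eta L_\alpha)^{-1}.
\end{equation}
It is odd in $\alpha$, and $\alpha r(\alpha)$ is holomorphic with value $t$ at $\alpha=0$. A Killing field is determined by its minus component, so \eqref{transl} gives
\begin{equation}\label{rT}
r(\alpha)^{++}(Y_\alpha,\eta)=\partial_qY_\alpha=\{Y_\alpha,\eta\}=-(\partial_\eta\partial_{\eta'}\oL^+_\alpha)^{-1}.
\end{equation}
Applying this to $T^+_{-\alpha}=(T^+_\alpha)^{-1}$ gives $r(\alpha)^\T=-r(-\alpha)=r(\alpha)$. So $r(\alpha)\in S^2\fg$. The analogue of \eqref{rT} holds for $r^{--}$ and $\oL^-$.

Fix $\xi$, so that $W_\alpha$ is a symplectic map of $T^*M^+$ that preserves $\eta$. Consider the three maps from $T^*M^+$ to $M^+$ given by
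\[
z_3=\eta,\qquad z_2=\eta\circ T^+_\beta,\qquad z_1=\eta\circ T^+_\alpha W_{\alpha+\beta}T^+_\beta=\eta\circ T^+_{\alpha+\beta}W_\alpha.
\]
By \eqref{rT}, the brackets $\{z_1,z_2\}$, $\{z_1,z_3\}$ and $\{z_2,z_3\}$ are the $++$ blocks of $r(\alpha)$, $r(\alpha+\beta)$ and $r(\beta)$, evaluated at the corresponding pairs of points. The Jacobi identity for one component of each $z_i$ is therefore
\begin{equation}\label{CYBEd}
[r_{12}(\alpha),r_{13}(\alpha+\beta)]+[r_{12}(\alpha),r_{23}(\beta)]+[r_{13}(\alpha+\beta),r_{23}(\beta)]=0,
\end{equation}
evaluated at $(z_1,z_2,z_3)$. These triples fill an open set, because $(z_2,z_3)$ are local coordinates on $T^*M^+$, and with them fixed $\xi\mapsto z_1$ is locally invertible. By faithfulness, \eqref{CYBEd} holds in $\fg^{\otimes3}$.

\emph{Step 3: splitting.} Let $\fp_\eta$ be the stabiliser of $\eta$. The invariant form identifies $T^*_\eta M^+$ with $\fp_\eta^\perp$, which is a conjugate of $\fg_{-1}$. For fixed $\eta$, the fields $k^-$ in \eqref{transl} are the constant fields of the chart $\xi\mapsto\partial_\eta L_\alpha$, so they commute. Hence
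\[
[r(\alpha)a,r(\alpha)b]=0\qquad(a,b\in\fp_\eta^\perp).
\]
By analytic continuation this holds for every conjugate of $\fg_{-1}$.

Write $\alpha r(\alpha)=t+\sum_{j\ge1}s_j\alpha^j$, and suppose that $s_1,\dots,s_{j-1}\in\cS$. By \eqref{polar}, the coefficient of $\alpha^j$ in the last identity is \eqref{lin} for $s_j$. Proposition \ref{prop:rigid} and induction give $r(\alpha)\in\cS$.

Thus $r=\sum_ir_i$, with $r_i\in S^2\fg^{(i)}$, and each $r_i$ solves \eqref{CYBEd}. By \eqref{rL} and \eqref{rT}, the Lagrangians split in the same way, up to one-spin terms. It remains to find each $r_i$.

\emph{Step 4: ideals other than $\slt$.} Here $r_i=t_i/c(\alpha)$, with $c(\alpha)=\alpha+O(\alpha^3)$. Equation \eqref{CYBEd} reduces to $c(\alpha+\beta)=c(\alpha)+c(\beta)$, so $c(\alpha)=\alpha$.

By \eqref{rT}, $t_i^{++}(\eta',\eta)$ is invertible at some pair of points. This means that, in the ideal considered, the nilradicals of $\fp_\eta$ and $\fp_{\eta'}$ are paired nondegenerately. So these two conjugate parabolic subalgebras are opposite.

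A simple graded algebra with this property is of tube type, that is, it is the conformal algebra of a simple Jordan algebra $J$ \cite{Be,FK}. The $i$-th factors of $M^-$ and $M^+$ then lie in the same compactification of $J$. Conformal transformations multiply $\cN(\xi-\eta)$ by a function of $\xi$ and a function of $\eta$. Hence $\partial_\xi\partial_\eta\log\cN(\xi-\eta)$ is invariant. The invariant form of this type is unique up to a constant, since the degree-one part is irreducible. So the inverse of every block of $t_i$ is $\kappa_i\,\partial\partial\log\cN$, with a single constant $\kappa_i$. By \eqref{rL} and \eqref{rT}, this is case (J).

\emph{Step 5: ideals $\slt$.} Realise $\slt$ by quadratic vector fields, so that $\kappa_it_i=(\xi-\eta)^2\partial_\xi\otimes\partial_\eta$ for a constant $\kappa_i$. Then $\kappa_ir_i$ is given by a symmetric biquadratic
\[
B=\frac{(\xi-\eta)^2}{\alpha}+\sum_{j\ge1}B_j(\xi,\eta)\,\alpha^j.
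\]
The term of order $\beta^0$ in \eqref{CYBEd}, at the points $\xi,\eta,\zeta$, is
\[
B(\xi,\eta)B_\xi(\xi,\zeta)-B(\xi,\zeta)B_\xi(\xi,\eta)
=2(\eta-\zeta)B_\alpha(\xi,\zeta)+(\eta-\zeta)^2B_{\alpha\zeta}(\xi,\zeta),
\]
where letter subscripts denote derivatives. Dividing by $\eta-\zeta$ and letting $\zeta\to\eta$ gives
\begin{equation}\label{ode}
2B_\alpha=B_\xi B_\eta-BB_{\xi\eta}.
\end{equation}
At order $\alpha^{j-1}$, this expresses $(j-\mathcal D)B_j$ through earlier coefficients, where
\[
\mathcal Dc=c+(\xi-\eta)(c_\eta-c_\xi)-\tfrac12(\xi-\eta)^2c_{\xi\eta}.
\]
The symmetric biquadratics are the sum of two irreducible $\slt$-modules: the line spanned by $(\xi-\eta)^2$, and the five-dimensional module containing $1$. The operator $\mathcal D$ commutes with $\slt$, and acts on these modules as $-2$ and $1$ respectively. Therefore $B_1$ lies in the second module, and all later coefficients are determined by $B_1$. So $B$ is determined by the quartic $B_1(\xi,\xi)$.

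Each entry of Table \ref{tab} satisfies \eqref{ode}, as substitution shows. For $Q4$ one uses $\sn\sn''-(\sn')^2=\mathsf k^2\sn^4-1$. Equation \eqref{ode} is invariant under M\"obius transformations, and under $B(\alpha)\mapsto\mu B(\mu\alpha)$, which multiplies the quartic by $\mu^2$. Up to these operations, the last column of the table contains every binary quartic. This is case (Q), and (ii) is proved.

\emph{Step 6: the converse.} It is enough to treat a single summand. Case (Q) is known \cite[Theorem 1]{BoS10}, see also \cite{BKS}. In case (J), identify $J$ with its dual so that the gradient of $\log\cN$ is the Jordan inverse. Then
\[
W_\alpha\colon q\mapsto q+\alpha(\eta-\xi)^{-1},\qquad T^+_\alpha\colon(\eta,q)\mapsto(\eta-\alpha q^{-1},q).
\]
Both maps preserve $\xi$ and $p+q$, so only $\eta$ and $q$ need to be compared. Using translations and the structure group of $J$, one may assume that $\xi=0$ and that $\eta$ is the unit. The whole calculation then takes place in the commutative associative algebra generated by $q$.

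Put $K=\eta q$. The map $W_\alpha$ fixes $\eta$ and sends $K$ to $K+\alpha$. The map $T^+_\alpha$ sends $\eta$ to $\eta(K-\alpha)K^{-1}$ and $K$ to $K-\alpha$. Hence both sides of \eqref{STR} fix $K$ and send $\eta$ to $\eta(K-\beta)(K+\alpha)^{-1}$. The relation for $T^-$ follows by symmetry.
\end{proof}

\subsection{The associated Yang-Baxter maps}\label{sec:kels}

The maps $R1,\dots,R6$ of \cite{Ke} are built from the solutions $Q1_0$, $Q1_1$, $Q2$, $Q3_0$, $Q3_1$ and $Q4$ respectively. Their parameters are pairs $(u_1,u_2)$. Fix the second entry at a generic value $u_*$. In the present notation, and before the changes of variables made in \cite{Ke}, the map is
\[
S(u,v)=W_{u_*-v}\,T_{u-v}\,W_{u-u_*}=T_{u-u_*}\,W_{u-v}\,T_{u_*-v},
\]
where $T$ acts on the second site. The second expression shows that $S$ is regular and satisfies (H) at a generic point. Here $\rho_v$ is the spin, $\lambda_v=Y_{u_*-v}$, and $\{\lambda_v,\rho_v\}\neq0$ by \eqref{rT}.

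The first expression, with \eqref{blocks} and \eqref{rT}, shows that the $r$-matrix of Theorem \ref{thm:main} is
\[
r(u,v)=\kappa^{-1}\mu B\bigl(\xi,\eta;\mu(v-u)\bigr)\,\partial_\xi\otimes\partial_\eta.
\]
So the $r$-matrix of each of these maps is the inverse mixed Hessian of its Lagrangian. It is a rational $r$-matrix of $\slt$ for $R1$, $R2$, $R3$, a trigonometric one for $R4$, $R5$, and the elliptic one for $R6$. The last case agrees with the role of the Sklyanin algebra in the quantum construction of \cite{DS}.

The solutions (J) give birational maps $W$ and $T$ that satisfy \eqref{STR} identically. Composing them as in \cite{Ke} therefore gives Yang-Baxter maps with $2\dim J$ components. They are obtained from the basic rational example of \cite[Section 2]{Ke} by reading each reciprocal as an inverse in $J$.

\section{Summary}

It was shown that the Poisson-Lie structure of a symplectic Yang-Baxter map does not have to be supplied in advance. Under regularity and condition (H), the Yang-Baxter equation makes the first-order Hamiltonian the potential of a symmetric space. The map acts on this space by isometries, and the resulting Lax matrix obeys Sklyanin's bracket for an $r$-matrix that is read directly from the map. For the star-triangle relation, the $r$-matrix is the inverse mixed Hessian of the Lagrangian. In the semisimple case it is rigid except on ideals $\slt$, which explains why elliptic and trigonometric solutions occur only with one component.

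Some cases are not covered. Theorem \ref{thm:main} does not treat non-regular maps, such as the entwining maps $U$ of \cite{Ke}, or regular maps that violate (H). It identifies the quantum group, but does not quantise the map itself. Solutions of the CSTR that violate \eqref{ss}, such as the Gaussian ones, are constrained by Theorem \ref{thm:str}(i) but are not classified.

\end{document}
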